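# Passivity-Based Distributed Optimization Over Jointly Connected Digraphs Without Balance, Strong Convexity, or Global Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies continuous-time distributed optimization over uniformly jointly strongly connected (UJSC) digraphs. First, the exact input feedforward passivity (IFP) index of the algorithm of Li, Chesi, and Hong is determined, which settles a problem they left open. This gives a sharp bound on the coupling gain, a necessary and sufficient connectivity condition, and exponential convergence over balanced UJSC digraphs. Second, an adaptive algorithm is constructed that needs no weight balance, no strong convexity, no gain condition, and no global information. It converges to a minimizer of every solvable convex problem with Lipschitz gradients, and it does so exponentially whenever the global cost has quadratic growth. Finally, it is proved that no fixed linear algorithm of a general class has these properties, even on directed rings.

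## I. Introduction

In distributed optimization, a network of agents minimizes a sum of private costs through local communication. Directed links make the problem hard, because algorithms that are stable on undirected graphs can lose stability on digraphs [2], [3]. The usual remedy is a gain restriction involving quantities that no single agent knows.

Li, Chesi, and Hong [1] treated switching digraphs by viewing each agent as an IFP system. They assume weight-balanced UJSC digraphs and $\mathcal C^2$ strongly convex local costs with Lipschitz gradients. Their main theorem gives asymptotic convergence if the coupling gain satisfies $\sigma(t)|\nu_i|d^i(t)<1/2$, where $d^i$ is the degree and $\nu_i$ is a lower bound on the IFP index. Their exponential rate requires strong connectivity at every instant. They remove the gain condition by derivative feedback, at the price of an algebraic loop across the network. The exact index, unbalanced digraphs, and costs that are not strongly convex are left open.

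Other work covers parts of this setting.

- On fixed unbalanced digraphs, exponential convergence is known under gain conditions [4], and adaptive gains avoid global information [5], [6].
- On time-varying unbalanced digraphs, diminishing step sizes need no network information but give no exponential rate [7], [8]. Gradient tracking converges linearly if its step size lies below a global threshold [9], [10].
- Recent tuning-free methods concern fixed undirected graphs [11].
- The closest work is Pang's discrete-time dual ascent method [12], [13]. It has no step size and converges linearly for smooth costs over unreliable directed links, but every local cost must contain a known strongly convex quadratic term.

This paper makes three contributions. First, we find the exact IFP index of the algorithm in [1] and sharpen its convergence theorem (Theorem 1). Second, our main result, Theorem 3, removes balance, strong convexity, the gain condition, and the algebraic loop together. One choice of parameters works for all smooth convex local costs and all UJSC digraphs, and the rate is exponential whenever the *sum* has quadratic growth. To our knowledge, no earlier algorithm has this guarantee. Third, Theorem 4 shows that a fixed linear algorithm cannot achieve it.

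Several ingredients are borrowed. The summation of IFP inequalities over a balanced digraph is from [1], and the weights are those of push-sum [14]. Their combination with a dual objective is due to Pang, and our intermediate Theorem 2 is a continuous-time counterpart of [13]. Averaged lower models appear in [15], and the outer loop is a proximal point method [16]. Changing a gain when a signal leaves a decaying envelope is an idea from switching adaptive control [17].

Section II collects the preliminaries. Section III treats the algorithm of [1], and Section IV presents the new algorithm. Examples and conclusions follow in Sections V and VI. Longer auxiliary proofs are in the Appendix.

## II. Preliminaries and Problem Formulation

### A. Notation

The Euclidean norm is $\|\cdot\|$, and $\iota=\sqrt{-1}$. The letter $C$ denotes a positive constant that may change from line to line. It may depend on the costs, parameters, graph sequence, and initial state, but never on time. Differential relations hold almost everywhere.

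### B. Convex Analysis

A function $f$ is $\mu$-strongly convex if $\mu>0$ and $f-\frac\mu2\|\cdot\|^2$ is convex. If $h$ is strongly convex and $\mathcal C^1$, its conjugate $h^*(r)=\max_\xi\{r^T\xi-h(\xi)\}$ is $\mathcal C^1$, and $\nabla h^*$ is the inverse of $\nabla h$.

**Lemma 1.** *Let $h:\mathbb R^m\to\mathbb R$ be convex and $\mathcal C^1$, let $\ell\le h$ be affine with slope $r$, and put $\Gamma=h-\ell$. Then*
$$\|r\|\le\Gamma(\xi)+\max_{\|\eta\|\le1}h(\xi+\eta)-h(\xi).\tag{1}$$
*If $\nabla h$ is $l$-Lipschitz, then*
$$\|\nabla h(x)-r\|^2\le2l\,\Gamma(x),\qquad \Gamma(\xi)\le2\Gamma(x)+l\|\xi-x\|^2.\tag{2}$$
*If $\nabla h$ is locally Lipschitz, (2) holds with a single $l$ while $x,\xi,r$ remain in a bounded set.*

*Proof.* Inequality (1) follows from $\ell(\xi+\eta)\le h(\xi+\eta)$. With $z=\nabla h(x)-r$, we have
$$0\le\Gamma(\xi)\le\Gamma(x)+z^T(\xi-x)+\tfrac l2\|\xi-x\|^2 .$$
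The choice $\xi=x-z/l$ gives the first part of (2), and Young's inequality then gives the second. In the local case, take $l\ge1$, so that all points used lie in a fixed ball. ∎

### C. Graph Theory

There are $N$ agents, and $a_{ij}(t)\ge0$ is the weight with which agent $i$ hears agent $j$. The weights are piecewise continuous and bounded, with $a_{ii}=0$. **The coupling gain is absorbed into the weights**, so our $a_{ij}(t)$ is the product $\sigma(t)a_{ij}(t)$ of [1].

The in-degree is $d^i=\sum_ja_{ij}$, and the Laplacian is $L=\operatorname{diag}\{d^i\}-[a_{ij}]$. The digraph is:

- *balanced* if $\sum_ja_{ij}=\sum_ja_{ji}$ for all $i$ and $t$;
- *UJSC* if there are $T,\underline a>0$ such that, for every $t$, the edges with $\int_t^{t+T}a_{ij}\ge\underline a$ form a strongly connected digraph;
- *persistently connected* if the edges with $\int_0^\infty a_{ij}=\infty$ form a connected graph when directions are ignored.

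The bound $\underline a$ is not written in [1]. Some such condition is needed, since integrable weights do not guarantee convergence, by Theorem 1(i).

### D. Passivity

A system with input $u$ and output $y$ is IFP($\nu$) about an equilibrium if some $\mathcal C^1$ positive definite storage function satisfies $\dot V\le y^Tu-\nu\|u\|^2$. It is passive if this holds with $\nu=0$.

Both algorithms below use storage functions of one form. Agent $i$ has an estimate $x_i(t)$, a weight $s_i(t)>0$, a convex function $h_i$, and a time-varying affine minorant $\ell_i\le h_i$ with slope $r_i(t)$. Put $\Gamma_i=h_i-\ell_i$ and
$$V_i(\xi)=\frac{s_i}{2}\|x_i-\xi\|^2+\Gamma_i(\xi),\qquad G=\min_\xi\sum_iV_i(\xi),\tag{3}$$
$$\mathcal D=\sum_{i,j}a_{ij}\|x_i-x_j\|^2+\sum_i\Gamma_i(x_i).$$
The symbol $\dot V_i(\xi)$ denotes the time derivative at fixed $\xi$. The next lemma converts dissipation into exponential decay.

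**Lemma 2.** *Let the digraph be UJSC and the $s_i$ bounded. Let (2) hold for each $\Gamma_i$ at the points $x_1(t),\dots,x_N(t)$ with a fixed $l$. Suppose that $x=\operatorname{col}(x_i)$ and $G$ are locally absolutely continuous and that, for a continuous signal $v$,*
$$\|\dot x\|^2\le C(\mathcal D+\|v\|^2),\qquad \dot G\le-\mathcal D/C+C\sqrt G\,\|v\|.\tag{4}$$
*Then there are $\rho>0$ and a function $Z\ge G$ with $\dot Z=-\rho Z+C\|v\|^2$.*

*Proof.* See Appendix A.

### E. Problem Formulation

The agents must solve
$$\min_{\xi\in\mathbb R^m}F(\xi),\qquad F=\sum_{i=1}^Nf_i,$$
where only agent $i$ knows $f_i$. Let $F^*$ be the minimum and $X^*$ the set of minimizers. We use one of two assumptions, each weaker than that of [1].

**Assumption 1.** Each $f_i$ is $\mu_i$-strongly convex and has a locally Lipschitz gradient.

**Assumption 2.** Each $\nabla f_i$ is Lipschitz, $F$ is convex, and $X^*\ne\emptyset$. Agent $i$ knows some $\mu_i\in\mathbb R$ for which $f_i-\frac{\mu_i}2\|\cdot\|^2$ is convex.

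For convex $f_i$, the choice $\mu_i=0$ requires no knowledge. Negative values allow nonconvex local costs.

## III. IFP-Based Algorithm Over Balanced Digraphs

### A. The Algorithm and Its Exact IFP Index

**Algorithm 1** ([1]). Choose $\alpha,\gamma>0$, $\beta\in\mathbb R$, and an initial state with $\sum_i\lambda_i=0$. Agent $i$ runs
$$\dot x_i=-\alpha\nabla f_i(x_i)-\lambda_i+\beta u_i,\qquad\dot\lambda_i=-\gamma u_i,\tag{5}$$
with $u_i=\sum_ja_{ij}(x_j-x_i)$.

For $u_i=0$, the equilibria of (5) are $(\xi,-\alpha\nabla f_i(\xi))$ with $\xi\in\mathbb R^m$. Under Assumption 1, the *optimal point* is obtained by taking the unique minimizer $\xi=x^*$ for all agents.

For a constant $s_i\in(0,\alpha\mu_i)$, use (3) with
$$h_i=\alpha f_i-\tfrac{s_i}2\|\cdot\|^2,\qquad r_i=-\lambda_i-s_ix_i,\qquad\ell_i(\xi)=r_i^T\xi-h_i^*(r_i).$$
As a function of the state, $V_i(\xi)$ vanishes only at the equilibrium indexed by $\xi$. It is radially unbounded by (1). Define
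$$\nu_i=-\frac{\max\{\gamma-\alpha\beta\mu_i,\,0\}}{\alpha^2\mu_i^2}.\tag{6}$$

**Lemma 3.** *Let Assumption 1 hold.*

*(i) For each $\nu<\nu_i$, there are $s_i\in(0,\alpha\mu_i)$ and $\eta_i>0$ such that, for all $\xi$ and all inputs,*
$$\dot V_i(\xi)\le\gamma\big[(x_i-\xi)^Tu_i-\nu\|u_i\|^2\big]-\eta_i\Gamma_i(x_i).\tag{7}$$
*If $\gamma\ne\alpha\beta\mu_i$, then (7) also holds for some $s_i$ with $\nu=\nu_i$ and $\eta_i=0$.*

*(ii) If $f_i$ is $\mathcal C^2$ and $\mu_i$ is its largest strong convexity modulus, then for no $\nu>\nu_i$ is (5) IFP($\nu$), with output $x_i-\xi$, about every equilibrium.*

*Proof.* See Appendix B.

Thus (6) is the exact equilibrium-independent index, and it involves no Lipschitz constant. It agrees with the bound of [1] when $\beta=0$ and with the quadratic calculation in [18, Example 3]. When $\gamma<\alpha\beta\mu_i$, the nonlinear agent is already passive and needs no derivative feedback.

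### B. Algorithm Over Jointly Connected Balanced Topologies

**Theorem 1.** *Let Assumption 1 hold, let the digraph be balanced, and suppose that*
$$\sup_t|\nu_i|\,d^i(t)<\tfrac12\quad\text{for all }i.\tag{8}$$

*(i) Algorithm 1 converges to the optimal point from every initial time and admissible initial state if and only if the digraph is persistently connected.*

*(ii) If the digraph is UJSC, the convergence is exponential.*

*(iii) The constant $1/2$ is sharp. Let $f_i=\mu x^2/2$ for all $i$, and let $d>0$ satisfy $|\nu_i|d>1/2$. Then Algorithm 1 is unstable on every sufficiently long directed ring with weights $d$.*

*Proof.* Apply (7) with indices slightly below $\nu_i$ that still satisfy (8). Balance and the Cauchy–Schwarz inequality give
$$\sum_i(x_i-\xi)^Tu_i=-\tfrac12\sum_{i,j}a_{ij}\|x_i-x_j\|^2,\qquad\|u_i\|^2\le d^i\sum_ja_{ij}\|x_i-x_j\|^2.$$
Hence $\sum_i\dot V_i(\xi)\le-\mathcal D/C$ for every $\xi$. Since $\sum_i\lambda_i=0$ is preserved, $\nabla_\xi\sum_iV_i(\xi)=\alpha\nabla F(\xi)$, and so $G=\sum_iV_i(x^*)$. It follows that $\int^\infty\mathcal D<\infty$ and that the state is bounded, with a bound independent of the initial time.

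(ii) We have $\dot x_i=-(\nabla h_i(x_i)-r_i)+\beta u_i$, so (2) gives $\|\dot x\|^2\le C\mathcal D$. By Lemma 2 with $v=0$, $G$ decays exponentially. By (2), $G$ bounds the squared distance to the optimal point up to a constant.

(i) Choose $t_k\to\infty$ with $\mathcal D(t_k)\to0$ and $x_i(t_k)\to\bar x_i$. By (2), the function $\bar V=\sum_iV_i(\bar x_i)$ tends to zero along $t_k$. Group the agents by the value of $\bar x_i$, and let $\chi(t)$ be the total weight of the edges between different groups. For any set $S$ of agents, balance gives
$$\sum_{i\in S}u_i=\sum_{i\in S,\,j\notin S}(a_{ij}x_j-a_{ji}x_i).\tag{9}$$
Therefore (7) yields $\dot{\bar V}\le-\gamma\sum_i\bar x_i^Tu_i\le C\chi$.

There is $\eta>0$ such that different groups remain separated while $\bar V\le\eta$, and then $\chi\le C\mathcal D$. For large $k$, the number $\bar V(t_k)+C\int_{t_k}^\infty\mathcal D$ is below $\eta$, so it bounds $\bar V$ for all later times. Thus $\bar V\to0$ and $\int^\infty\chi<\infty$.

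Persistent connectivity now forces a single group, with value $\bar x$. Since $\lambda_i\to-\alpha\nabla f_i(\bar x)$ and $\sum_i\lambda_i=0$, we get $\bar x=x^*$.

Conversely, suppose that the weights crossing a nontrivial cut $S$ are integrable. Fix an initial state in which $\sum_{i\in S}\lambda_i$ differs from its optimal value. By (9), a sufficiently late start leaves this sum too little total variation to reach that value.

(iii) For a Laplacian eigenvalue $\Lambda$, the modes solve $\zeta^2+(\alpha\mu+\beta\Lambda)\zeta+\gamma\Lambda=0$. The root near zero is
$$\zeta=-\frac{\gamma}{\alpha\mu}\big(\Lambda+|\nu_i|\Lambda^2\big)+O(|\Lambda|^3).$$
For $\Lambda=d(1-\exp(\iota\phi))$ with $\phi=2\pi/N$, this gives
$$\operatorname{Re}\zeta=\frac{\gamma d}{\alpha\mu}\Big(|\nu_i|d-\frac12\Big)\phi^2+O(\phi^3),$$
which is positive for large $N$. The corresponding mode satisfies $\sum_i\lambda_i=0$. ∎

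**Remark 1.** Condition (8) is the condition of [1], written with a uniform margin and with the exact index. It is void if $\gamma\le\alpha\beta\min_i\mu_i$. Connectivity assumptions related to (i) were used for consensus in [19] and for resource allocation in [20].

## IV. Adaptive Algorithm Over Unbalanced Digraphs

### A. The Algorithm

From now on, $h_i=f_i-\frac{\mu_i}2\|\cdot\|^2$ and $e_i=x_i-c_i$.

**Algorithm 2.** Fix $\theta\in(0,1)$.

*Initialization.* Agent $i$ chooses $\kappa_i>0$, a point $c_i(0)$, and $\epsilon_i\ge0$ with $\mu_i+\epsilon_i>0$. It sets
$$s_i(0)=\mu_i+\epsilon_i,\qquad q_i(0)=0,\qquad r_i(0)=\nabla h_i(c_i(0)).$$

*Dynamics.*
$$\begin{aligned}
x_i&=(q_i-r_i+\epsilon_ic_i)/s_i,\\
\dot s_i&=\textstyle\sum_j(a_{ij}s_j-a_{ji}s_i),\\
\dot q_i&=\textstyle\sum_j(a_{ij}s_jx_j-a_{ji}s_ix_i),\\
\dot r_i&=\kappa_i(\nabla h_i(x_i)-r_i),\\
\dot c_i&=\delta_i(x_i-c_i).
\end{aligned}\tag{10}$$

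*Gain.*
$$\delta_i=\omega_i^\theta,\qquad\omega_i(t)=\min_{0\le\tau\le t}\min\Big\{1,\ \frac1\tau\ln\Big(1+\frac1{\|e_i(\tau)\|}\Big)\Big\}.\tag{11}$$
The inner minimum is defined as $1$ if $\tau=0$ or $e_i(\tau)=0$.

Each agent transmits $s_i$ and $s_ix_i$, and it uses its own out-degree, as push-sum methods do. There is no algebraic loop, and the gains $\delta_i$ are never exchanged. For convex local costs, one may always take $\mu_i=0$, $\epsilon_i=\kappa_i=1$, and $\theta=1/2$.

The number $\omega_i$ is the slowest decay rate that agent $i$ has observed. It is positive and nonincreasing, and
$$\|e_i(t)\|\le\frac1{\exp(t\,\omega_i(t))-1}\qquad(t>0).\tag{12}$$
So an agent whose gain is large has a small residual. This is why the gains need no coordination.

The inner minimum in (11) is locally Lipschitz in $(\tau,e_i)$, and a running minimum is nonexpansive in the supremum norm. The usual contraction argument therefore gives a unique local solution.

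### B. Passivity of the Network

For the analysis only, let $\ell_i$ start as the tangent of $h_i$ at $c_i(0)$ and evolve by
$$\dot\ell_i(\xi)=\kappa_i\big[h_i(x_i)+\nabla h_i(x_i)^T(\xi-x_i)-\ell_i(\xi)\big].$$
Then $\ell_i$ is an average of tangents, so $\ell_i\le h_i$, and its slope is $r_i$. Put $v_i=\epsilon_i\dot c_i$ and $v=\operatorname{col}(v_i)$.

**Lemma 4.** *Let Assumption 1 or 2 hold and let the digraph be UJSC. Then $1/C\le s_i(t)\le C$, and*
$$s_i\dot x_i=\sum_ja_{ij}s_j(x_j-x_i)-\dot r_i+v_i,\tag{13}$$
$$\sum_i\dot V_i(\xi)=-\frac12\sum_{i,j}a_{ij}s_j\|x_i-x_j\|^2-\sum_i\kappa_i\Gamma_i(x_i)+\sum_i(x_i-\xi)^Tv_i.\tag{14}$$
*The minimizer $p(t)$ in (3) is characterized by*
$$\nabla F(p)=\sum_i\epsilon_i(c_i-p).\tag{15}$$

*Proof.* See Appendix C.

Identity (14) is a passivity relation for the whole network, and it does not require balance.

### C. Algorithm Over UJSC Topologies

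With known positive curvature, no adaptation is needed.

**Theorem 2.** *Let Assumption 1 hold, let the digraph be UJSC, and take all $\epsilon_i=0$. Then every $x_i$ converges exponentially to $x^*$, for arbitrary $\kappa_i>0$.*

*Proof.* Here $v=0$, and (15) gives $p=x^*$. By (14), $\dot G\le-\mathcal D/C$. Thus $x_i$ is bounded, $r_i$ is bounded by (1), and the solution is global. Relations (2) and (13) give $\|\dot x\|^2\le C\mathcal D$, so Lemma 2 applies. ∎

We now state the main result.

**Theorem 3.** *Let Assumption 2 hold and let the digraph be UJSC, balanced or not. Run Algorithm 2 with any admissible parameters such that all $\epsilon_i>0$. Then the solution exists for all $t\ge0$, and the following hold.*

*(i) All $x_i(t)$ converge to one point $x^\infty\in X^*$.*

*(ii) $F(x_i(t))-F^*+\|x_i(t)-x_j(t)\|^2=O(t^{-(1-\theta)})$ for all $i,j$.*

*(iii) Suppose that $F$ has quadratic growth near $x^\infty$, that is, $\operatorname{dist}(\xi,X^*)^2\le C(F(\xi)-F^*)$ in a neighborhood of $x^\infty$. Then the gains $\delta_i$ have positive limits, and $x_i(t)\to x^\infty$ exponentially.*

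Part (iii) applies, in particular, whenever $F$ is strongly convex.

*Proof.* Since $\delta_i\le1$ and $s_i\ge1/C$, the right-hand side of (10) has linear growth. The solution is therefore global.

*Step 1: Tracking the proximal point.* By (15), $p$ is a Lipschitz function of $(c_1,\dots,c_N)$. Since $p$ minimizes $\sum_iV_i$, the chain rule shows that $\dot G$ is given by (14) at $\xi=p$. Also $\|x_i-p\|^2\le CG$. Together with (2) and (13), this verifies (4). Lemma 2 provides $Z$ with
$$\|x_i-p\|^2\le CZ,\qquad\dot Z=-\rho Z+C\|v\|^2.$$

*Step 2: A Lyapunov function.* Define
$$U=F(p)-F^*+\sum_i\frac{\epsilon_i}2\|p-c_i\|^2.$$
By (15) and $v_i=\epsilon_i\delta_ie_i$,
$$\dot U=\sum_i(c_i-p)^Tv_i=-\sum_i\epsilon_i\delta_i\|e_i\|^2+\sum_i(x_i-p)^Tv_i.$$
The last sum is at most $\frac\rho2Z+C\|v\|^2$. Hence, for some $C_1\ge1$,
$$\dot U+\dot Z\le-\frac\rho2Z-\sum_i\epsilon_i\delta_i(1-C_1\delta_i)\|e_i\|^2.$$

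Put $\omega_0=(2C_1)^{-1/\theta}$, and take $t\ge1$ from now on. If $\omega_i(t)\le\omega_0$, then $C_1\delta_i\le1/2$. Otherwise (12) gives $\|e_i\|^2\le C\exp(-\omega_0t)$. Covering both cases for each agent, we obtain
$$\dot U+\dot Z\le-\frac\rho2Z-\frac12\sum_i\epsilon_i\delta_i\|e_i\|^2+C_2\exp(-\omega_0t).$$

Set
$$Y=Z+\frac{2C_2}{\omega_0}\exp(-\omega_0t),\qquad W=U+Y,\qquad P=Y+\sum_i\|c_i-p\|^2,$$
and let $\underline\omega=\min_i\omega_i$. Since $\|x_i-p\|^2\le CY$, we have
$$P\le C\Big(Y+\sum_i\|e_i\|^2\Big),\qquad\sum_i\|e_i\|^2\le CP,\qquad P\le CW.$$
Consequently,
$$\dot W\le-\frac1C\big(Y+\underline\omega^\theta P\big).\tag{16}$$
Thus $W$ is positive and nonincreasing, and $P$ and all $e_i$ are bounded. By (11),
$$t\,\underline\omega(t)\ge1/C.\tag{17}$$

*Step 3: Boundedness and the general rate.* Fix $x^*\in X^*$ and define
$$R=\max_i\|c_i-x^*\|,\qquad\bar R(t)=1+\max_{1\le\tau\le t}R(\tau).$$
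Convexity and (15) give
$$0\le F(p)-F^*\le\sum_i\epsilon_i(c_i-p)^T(p-x^*)\le\sum_i\epsilon_i\big(R-\|p-x^*\|\big)\|p-x^*\|.$$
Therefore $\|p-x^*\|\le R$ and $F(p)-F^*\le CR\sqrt P$. Since $P$ is bounded, $W\le C(1+R)\sqrt P$. For $1\le\tau\le t$, (16) and (17) now yield
$$\frac{d}{d\tau}\frac1{W(\tau)}\ge\frac{\tau^{-\theta}}{C\bar R(t)^2}.$$
Integration gives
$$W(t)\le C\bar R(t)^2\,t^{\theta-1}.\tag{18}$$

To bound $\bar R$, take an index $i$ that attains the maximum in $R$. Using $\|p-x^*\|\le R$, we get
$$\dot R\le\delta_i\big(\|x_i-x^*\|-R\big)\le\delta_i\min\{\|x_i-p\|,\|e_i\|\}.$$
If $\omega_i\le t^{-3/4}$, use the first term of the minimum. Otherwise use the second term and (12). This gives
$$\dot R\le\varphi(t):=Ct^{-3\theta/4}\sqrt Y+\frac1{\exp(t^{1/4})-1},\tag{19}$$
where $\varphi$ does not depend on $x^*$.

By (16), $\int_t^{2t}Y\le CW(t)$. The Cauchy–Schwarz inequality and (18) then give
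$$\int_t^{2t}\varphi\le Ct^{1/2-3\theta/4}\sqrt{W(t)}+Ct^{-\theta/4}\le C\bar R(t)\,t^{-\theta/4}.$$
Hence $\bar R(2^{k+1})\le(1+C2^{-k\theta/4})\bar R(2^k)$. The product of these factors converges. Thus $\bar R$ is bounded, $\varphi$ is integrable, and $W=O(t^{\theta-1})$.

Applying (2) to $F-F^*$ gives $F(x_i)-F^*\le CW$. Also $\|x_i-x_j\|^2\le CW$. This proves (ii).

*Step 4: Convergence of the estimates.* As $W\to0$, we have $F(p)\to F^*$, $c_i-p\to0$, and $x_i-p\to0$. The bounded curve $p$ therefore has a cluster point $x^\infty\in X^*$. Take $x^*=x^\infty$. By (19) and the integrability of $\varphi$, the function $R$ has a limit. This limit is zero along a sequence, and hence is zero. This proves (i).

*Step 5: The exponential rate.* For large $t$, convexity and quadratic growth give
$$F(p)-F^*\le\|\nabla F(p)\|\operatorname{dist}(p,X^*)\le C\|\nabla F(p)\|\sqrt{F(p)-F^*}.$$
With (15), this yields $W\le CP$. Hence $\dot W\le-\underline\omega^\theta W/C$ for large $t$. Since $\underline\omega\le1$ is nonincreasing, there is $b>0$ such that
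$$\max_i\|e_i(t)\|\le C\exp\big(-b\,t\,\underline\omega(t)^\theta\big)\qquad(t\ge1).\tag{20}$$

Suppose that $\underline\omega\to0$. Then there are times $t_k\to\infty$ at which some agent $i$ attains the running minimum:
$$t_k\,\underline\omega(t_k)=\ln\big(1+1/\|e_i(t_k)\|\big).$$
By (20),
$$t_k\,\underline\omega(t_k)\big(b\,\underline\omega(t_k)^{\theta-1}-1\big)\le\ln C.$$
The left side tends to infinity, by (17) and $\theta<1$. This is a contradiction.

So $\underline\omega$ has a positive limit. By (20), both $e_i$ and $\dot c_i=\delta_ie_i$ decay exponentially. Therefore $x_i=c_i+e_i$ converges exponentially. ∎

### D. Discussion on the Adaptive Algorithm

Theorem 2 uses known curvature, and Theorem 3 uses a variable gain. We show that a linear algorithm with neither cannot succeed. For $m=1$, consider
$$\dot\psi=\sum_k(L^k\otimes A_k)\psi+\sum_k(L^k\otimes B_k)\nabla f(x),\qquad x=\sum_k(L^k\otimes H_k)\psi,\qquad\psi(0)=0.\tag{21}$$
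Here $\nabla f(x)=\operatorname{col}(f_i'(x_i))$, the sums are finite, and the real matrices $A_k,B_k,H_k$ are fixed. This class contains Algorithm 1, the dynamics of [2] and [3], and continuous-time gradient tracking.

**Theorem 4.** *For every algorithm (21) and every $\mu_0>0$, there are a directed ring with equal weights $d\le1$ and costs $f_i=\frac\mu2(x-b_i)^2$, with $0<\mu<\mu_0$, for which the estimates fail to converge to the minimizer.*

*Proof.* See Appendix D.

A related loss of stability on large rings is known for second-order consensus [21].

**Remark 2.** Knowledge of the out-degree cannot simply be dropped either; compare [22]. Link two agents in both directions with unit weights. Now split agent 2 into two identical copies, each hearing agent 1 with weight $1$ and each heard by agent 1 with weight $1/2$. Anonymous agents that see only their in-degrees and weighted sums of messages behave identically in the two networks. The objective, however, changes from $f_1+f_2$ to $f_1+2f_2$.

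## V. Examples

**Example 1.** The first example of [1] has $\alpha=\beta=\gamma=1$ and moduli $0.8$, $1.2$, $1$, $1.76$. The indices reported there are $-0.31$, $-0.49$, $-1$, $-0.68$. Formula (6) gives $-0.3125$, $0$, $0$, $0$, so the gain threshold on the ring rises from $0.5$ to $1.6$. For the quadratic costs in the second example of [1], (6) gives $-90$, $-37.78$, $-20$, $-12$, in agreement with the numerical LMI values there.

**Example 2.** Let $f_i(\xi)=\frac12(g_i^T\xi-b_i)^2$ with $g_i\in\mathbb R^m$ and $m\ge2$. Activate the edges of a directed ring cyclically, one at a time, each for one time unit. The digraph is never balanced or strongly connected, and no local cost is strongly convex. A least-squares cost has quadratic growth whatever its rank. Theorem 3 therefore gives exponential convergence to a least-squares solution, with the same parameters for every $N$ and all data.

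## VI. Conclusion

We have determined the exact IFP index of the algorithm in [1], together with its sharp gain bound and connectivity condition. We have also constructed an algorithm that solves smooth convex problems over arbitrary UJSC digraphs without global information, at an exponential rate under quadratic growth.

Some limitations remain. Theorem 3 assumes globally Lipschitz gradients. Without quadratic growth, its rate falls short of the $O(1/t)$ rate of centralized gradient flow by the factor $t^\theta$, where $\theta>0$ may be chosen arbitrarily small. The dependence of the rates on the network is not estimated, and discrete-time communication is not treated.

## Appendix

### A. Proof of Lemma 2

Fix $I=[t,t+T]$, and put $A=\int_I\mathcal D$ and $J=\int_I\|v\|^2$. By (4),
$$\|x(\tau)-x(\tau')\|^2\le C(A+J)\qquad(\tau,\tau'\in I).$$
If $\int_Ia_{ij}\ge\underline a$, then $\min_I\|x_i-x_j\|^2\le A/\underline a$. Such edges connect all agents, so $\|x_i-x_j\|^2\le C(A+J)$ throughout $I$ for all $i,j$. Taking $\xi=x_1$ in (3) and using (2) gives $G\le C(A+J)+2\mathcal D$ on $I$. Hence
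$$\int_IG\le C(A+J).$$

Write the second inequality of (4) as $\dot G\le-2\eta\mathcal D+C\sqrt G\|v\|$ with $\eta>0$. The integral of its last term over $I$ is at most
$$C\sqrt{(A+J)J}\le\eta A+CJ.$$
Integrating over $I$ gives
$$G(t+T)\le G(t)-\eta A+CJ.$$
Integrating over $[\tau,t+T]$ and averaging over $\tau\in I$ gives
$$G(t+T)\le C(A+J).$$
Eliminating $A$, we obtain $G(t+T)\le\exp(-\rho T)G(t)+CJ$ for some $\rho>0$.

Iterate this at multiples of $T$, and use $\dot G\le G+C\|v\|^2$ between them. The result is
$$G(t)\le C\exp(-\rho t)G(0)+C\int_0^t\exp(-\rho(t-\tau))\|v(\tau)\|^2d\tau.$$
Take the right-hand side as $Z$. ∎

### B. Proof of Lemma 3

Drop the index $i$ and write $a=\alpha\mu$.

(i) Put $w=\nabla h^*(r)$ and $z=\nabla h(x)-r=\nabla h(x)-\nabla h(w)$. Then
$$\dot x=-z+\beta u,\qquad\dot r=\gamma u-s\dot x=sz+(\gamma-s\beta)u.$$
Therefore
$$\begin{aligned}
\dot V(\xi)&=s(x-\xi)^T\dot x+(w-\xi)^T\dot r\\
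&=\gamma(x-\xi)^Tu-s(x-w)^Tz-(\gamma-s\beta)(x-w)^Tu.
\end{aligned}$$
Strong convexity of $h$ gives $(x-w)^Tz\ge(a-s)\|x-w\|^2$. Since $\ell$ is the tangent at $w$, convexity also gives $(x-w)^Tz\ge\Gamma(x)$. For $\eta\in[0,1)$, completing the square yields
$$\dot V(\xi)\le\gamma\Big[(x-\xi)^Tu+\frac{k(s)}{1-\eta}\|u\|^2\Big]-\eta s\,\Gamma(x),\qquad k(s)=\frac{(\gamma-s\beta)^2}{4\gamma s(a-s)}.$$
There are three cases.

- If $\gamma<\beta a$, take $s=\gamma/\beta$. Then $k(s)=0$.
- If $\gamma>\beta a$, take $s=\gamma a/(2\gamma-\beta a)\in(0,a)$. Then $k(s)=(\gamma-\beta a)/a^2$.
- If $\gamma=\beta a$, then $k(s)\to0$ as $s\uparrow a$.

Taking $\eta$ small, or zero for the last assertion, proves (i).

(ii) Let $g$ be a unit eigenvector of $\nabla^2f(\xi)$ with eigenvalue $\mu'$. Start at the equilibrium indexed by $\xi$ and apply $u=\varepsilon g\cos\varpi t$. The IFP($\nu$) property implies
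$$\int_0^\tau\big[(x-\xi)^Tu-\nu\|u\|^2\big]dt\ge0.$$
Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$ gives the same inequality for the linearization. Dividing by $\tau$ and letting $\tau\to\infty$ then gives
$$\nu\le\operatorname{Re}\frac{\iota\beta\varpi+\gamma}{\iota\varpi(\iota\varpi+\alpha\mu')}=\frac{\alpha\beta\mu'-\gamma}{\varpi^2+\alpha^2\mu'^2}.$$
Choose $\xi$ and $g$ so that $\mu'\to\mu$, and take the infimum over $\varpi>0$. This gives $\nu\le\nu_i$. ∎

### C. Proof of Lemma 4

The weights remain positive, and their sum $S$ is constant. Let $\bar d$ bound the out-degrees and fix $t$. The functions $\tilde s_i(\tau)=\exp(\bar d(\tau-t))s_i(\tau)$ satisfy $\dot{\tilde s}_i\ge\sum_ja_{ij}\tilde s_j\ge0$. Some agent has $\tilde s_i(t)\ge S/N$.

In each window of length $T$, an edge of integral at least $\underline a$ leaves any given nonempty proper set of agents. By induction, for $k\le N-1$, at least $k+1$ agents satisfy
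$$\tilde s_i(t+kT)\ge\min\{1,\underline a\}^kS/N.$$
Taking $k=N-1$ bounds all weights from below after time $(N-1)T$. Before that time, $s_i(t)\ge\exp(-\bar dt)s_i(0)$.

Differentiating $s_ix_i=q_i-r_i+\epsilon_ic_i$ gives (13). Next use the identities
$$2(x_i-\xi)^T(x_j-x_i)=\|x_j-\xi\|^2-\|x_i-\xi\|^2-\|x_i-x_j\|^2,$$
$$\sum_i\dot s_i\|x_i-\xi\|^2=\sum_{i,j}a_{ij}s_j\big(\|x_i-\xi\|^2-\|x_j-\xi\|^2\big).$$
Together with (13), they give
$$\frac d{dt}\sum_i\frac{s_i}2\|x_i-\xi\|^2=-\frac12\sum_{i,j}a_{ij}s_j\|x_i-x_j\|^2+\sum_i(x_i-\xi)^T(v_i-\dot r_i).$$
The definition of $\ell_i$ shows that the time derivative of $\Gamma_i(\xi)$ is $-\kappa_i\Gamma_i(x_i)+(x_i-\xi)^T\dot r_i$. Adding these relations proves (14).

Finally, $\sum_iq_i=0$ and $\sum_is_i=\sum_i(\mu_i+\epsilon_i)$. Hence
$$\nabla_\xi\sum_iV_i(\xi)=\nabla F(\xi)+\sum_i\epsilon_i(\xi-c_i),$$
which proves (15). ∎

### D. Proof of Theorem 4

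Suppose that the algorithm succeeds on all the stated instances. Put $A(\Lambda)=\sum_k\Lambda^kA_k$, and define $B(\Lambda)$ and $H(\Lambda)$ in the same way. Write
$$-H(\Lambda)(\zeta I-A(\Lambda))^{-1}B(\Lambda)=\frac{n(\zeta,\Lambda)}{\Delta(\zeta,\Lambda)}$$
with coprime polynomials. Clearly $n\not\equiv0$. Since $\Delta$ divides $\det(\zeta I-A(\Lambda))$, we may take it monic in $\zeta$. Its degree in $\zeta$ exceeds that of $n$, so $\Delta_\mu=\Delta+\mu n$ is also monic in $\zeta$.

By linearity, $b=\operatorname{col}(b_i)$ may be a complex eigenvector of the ring Laplacian, with eigenvalue $\Lambda$. Then $x(t)$ is a scalar multiple of $b$, and the scalar has Laplace transform $\mu n/(\zeta\Delta_\mu)$. This scalar must tend to $1$ if $\Lambda=0$ and to $0$ otherwise.

The nonzero ring eigenvalues $d(1-\exp(2\pi\iota k/N))$ are dense in the disc $\mathbb D=\{|\Lambda-1|\le1\}$. For all but finitely many $\Lambda$, the polynomials $n(\cdot,\Lambda)$ and $\Delta(\cdot,\Lambda)$ have no common root. For each remaining nonzero eigenvalue, convergence forces $n(0,\Lambda)=0$ and excludes roots of $\Delta_\mu(\cdot,\Lambda)$ with positive real part.

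Thus $n(0,\cdot)\equiv0$, and coprimality gives
$$\Delta_\mu(0,\cdot)=\Delta(0,\cdot)\not\equiv0.\tag{22}$$
By continuity of roots, $\Delta_\mu$ has no zero in $\{\operatorname{Re}\zeta>0\}\times\mathbb D$ for $0\le\mu<\mu_0$. Note that $\mu=0$ is included.

We claim that $\Delta_\mu(\cdot,0)$ and $\Delta_\mu(0,\cdot)$ vanish at zero to the same order. This is a known type of fact about stable polynomials [23], and we include the argument.

If the orders differ, the Newton polygon has an edge whose slope is not $-1$. The Newton–Puiseux theorem then gives a branch of zeros
$$\zeta=K\Lambda^\varrho(1+o(1)),\qquad K\ne0,\quad\varrho>0,\quad\varrho\ne1.$$
Suppose $\varrho>1$. Let $\Lambda\to0$ along rays with $|\arg\Lambda|<\pi/2$, each of which eventually lies in $\mathbb D$. The limiting arguments of $\zeta$ fill an interval of length $\varrho\pi>\pi$. Some such zero therefore has $\operatorname{Re}\zeta>0$, which is impossible. If $\varrho<1$, solve for $\Lambda$ and exchange the roles of the variables. This proves the claim.

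By the claim and (22), $\Delta_\mu(\cdot,0)$ and $\Delta(\cdot,0)$ vanish at zero to the same order. However, the final value $1$ at $\Lambda=0$ requires $\Delta(\zeta,0)/\Delta_\mu(\zeta,0)\to0$ as $\zeta\to0$, for $0<\mu<\mu_0$. This is a contradiction. ∎
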